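# 1D spirals: can they be stable without multistability?

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-dimensional (1D) spirals are sources that send waves alternately to the left and to the right. They are usually attributed to the coexistence of Turing and Hopf phases. We prove that they exist, and are nonlinearly stable, in a medium that has no stationary pattern at all. The medium is an explicit polynomial Ginzburg–Landau equation with equal diffusion coefficients, whose kinetics has one unstable equilibrium and one globally attracting limit cycle. The number of coexisting stable spirals grows without bound as the nonlinear dispersion decreases to 2. The proof passes to a free boundary limit in which both the profile and the eigenvalue problem are solved in closed form. It verifies all the spectral hypotheses of the nonlinear stability theorem for sources of Beck, Nguyen, Sandstede and Zumbrun.

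PACS number(s): 82.40.Ck, 47.54.-r

In the CIMA reaction, a few spots left over from a Turing pattern can emit waves to the two sides in antiphase. Perraud et al. [1] called this object a 1D spiral and explained it by Turing–Hopf bistability near a codimension-two point; see also [2]. Bhattacharyay [3] proposed that a single Hopf amplitude equation is enough. The profile in [3], a Hermite polynomial under a Gaussian, is obtained by discarding terms of the equation, and its stability is not examined. Exact antisymmetric sources are known. The standing Nozaki–Bekki hole [4] is one, and existence and persistence results for sources are found in [5–8]. Stability is the harder question. Numerical and asymptotic work [9] indicates that holes are stable in a region of strong linear dispersion. Kapitula and Rubin [10] obtained linear stability conditions on a codimension-one set of parameters near the real and Schrödinger limits. Beck, Nguyen, Sandstede and Zumbrun [11,12] proved that spectrally stable sources are nonlinearly stable. They describe the analytical results of [8,10] as partial, and pose the verification of the spectral assumptions in some asymptotic regime as an open problem [11]. We know of no published reaction–diffusion system for which the hypotheses of [12] have been proved.

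In this paper we give such a system. It has no linear dispersion, so its two species diffuse equally fast. Its growth rate is small at low amplitude and has a sharp peak just below saturation. The spiral then consists of a nearly linear core, two thin layers, and two outgoing plane waves. The thin layers are treated as in the high activation energy limit of flame theory [13]. The core binds them through oscillating exponential tails, a mechanism familiar for dissipative solitons [14]. We first construct the profile. We then remove the singular coefficient from the eigenvalue problem and reduce it to two explicit Evans functions [15], whose zeros can be located by hand.

We consider the amplitude equation

$$
H_t=H_{xx}+i\omega_0H+(1+i\beta)f(|H|^2)H,\qquad f(R)=\eta+N(N+1)R^N(1-R), \tag{1}
$$

with $\omega_0,\beta,\eta>0$ and $N$ a positive integer. For $(\operatorname{Re}H,\operatorname{Im}H)$ this is a polynomial reaction–diffusion system with identity diffusion matrix. The function $f$ is positive on $[0,1]$ and strictly decreasing on $[1,\infty)$, so it has a single positive zero $R_c$. The kinetics therefore has an unstable focus at $H=0$ and a limit cycle that attracts every other orbit.

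There is no Turing phase either, stable or unstable. If $H$ is a bounded stationary solution, then $R=|H|^2$ satisfies $R''\ge-2Rf(R)$. Thus $R$ is strictly convex wherever $R>R_c$, which forces $R\le R_c$. The bounded flux $J=\operatorname{Im}(\bar HH')$ then obeys $J'=-(\omega_0+\beta f)R\le-\omega_0R$. Hence $R$ is integrable, so $H$ and $J$ vanish at $\pm\infty$, and $H\equiv0$.

Write $L^2_\alpha=\{V:e^{-\alpha|x|}V\in L^2(\mathbb R)\}$. Our result is the following.

**Theorem.** *There is $\beta_*>2$ such that for each $\beta\in(2,\beta_*)$ there are $N_0$ and $\eta_0>0$ with this property. For all $N\ge N_0$, $0<\eta\le\eta_0$ and $\omega_0>0$, Eq. (1) has at least $\frac1{20}|\log(\beta-2)|$ solutions*

$$H_*=U(x)e^{i(\omega_0+\Omega)t},$$

*distinct modulo translations in space and time, each of which satisfies (a)–(c).*

*(a) $U$ is odd, and $U(x)-re^{i(kx+\varphi_0)}\to0$ as $x\to+\infty$, with $r>0$, $k<0$ and $\Omega=\beta k^2$. The crests of the emitted waves move outward, and so does their group velocity, of size $c=-2\beta k$.*

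*(b) The emitted waves are spectrally stable, with positive phase diffusion. For every small $\alpha>0$, the linearization about $H_*$ in the rotating frame has on $L^2_\alpha$ the eigenvalue $0$, of geometric and algebraic multiplicity two. The rest of its spectrum lies in a half-plane $\operatorname{Re}\lambda\le\mathrm{const}<0$.*

*(c) There are $C_0,C_1>0$ such that, if $\epsilon_{\rm in}=\|e^{x^2/C_0}(H-H_*)(\cdot,0)\|_{C^2}$ is small enough, the solution $H$ is global and*

$$|H(x+X,t+T)-H_*(x,t)|\le C_1\epsilon_{\rm in}(1+t)^{-1/2}$$

*for functions $X(x,t)$, $T(x,t)$ bounded by $C_1\epsilon_{\rm in}$. In each cone $|x|\le c't$ with $c'<c$, $H$ converges exponentially in time to a fixed translate of $H_*$.*

Since $U$ is odd, reflecting $H_*$ is the same as shifting it by half a period. A peak leaves to the right whenever a trough leaves to the left, as in a 1D spiral.

We begin the proof with the profile, which must solve

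$$U''+(1+i\beta)f(|U|^2)U=i\Omega U,\qquad \Omega=\beta k^2. \tag{2}$$

Where $U\neq0$, put $U'/U=\kappa+iq$ and $\sigma=q-\beta\kappa$. Then

$$\kappa'=q^2-\kappa^2-f,\qquad \sigma'=\beta(k^2-q^2)-2\kappa q+\beta\kappa^2 . \tag{3}$$

Set $\varepsilon=1/(2N)$, $\ell=\sqrt\varepsilon$ and $s=\varepsilon^{-1}\log|U|$. Below, "the limit" means $N\to\infty$, $\eta\to0$ at fixed $\beta$. Constants $C$ are independent of $N$ and $\eta$, and $k$ ranges over a compact interval of negative numbers.

In the variable $x/\varepsilon$, Eq. (3) becomes

$$\dot s=\kappa,\qquad \dot\kappa=-h(s)+\varepsilon(q^2-\kappa^2),\qquad \dot\sigma=\varepsilon\big[\beta(k^2-q^2)-2\kappa q+\beta\kappa^2\big],$$

$$h(s)=\varepsilon f(e^{2\varepsilon s})=\varepsilon\eta+\frac{1+2\varepsilon}{4\varepsilon}\,e^s(1-e^{2\varepsilon s}).$$

This system is smooth at $\varepsilon=0$, where $h=-se^s/2$. It has an equilibrium $(s,\kappa,\sigma)=(s_\infty,0,k)$ with $h(s_\infty)=\varepsilon k^2$ and $s_\infty=O(\varepsilon)$. This is the plane wave, with $r=e^{\varepsilon s_\infty}$.

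At $\varepsilon=0$ the eigenvalues of the equilibrium are $0$ and $\pm1/\sqrt2$. Its one-dimensional strong stable manifold therefore depends smoothly on $(\varepsilon,\eta,k)$ [16]. At $\varepsilon=0$ the branch with $s<0$ is

$$\kappa^2=1-(1-s)e^s,\qquad \kappa>0,\qquad \sigma=k .$$

For fixed $M$ and small $\varepsilon$, the branch is thus a graph over $[-M,s_\infty]$ that is $C^1$-close to this one.

We follow it back to $s=-1/\ell$. For $s\le0$ we have $0\le h-\varepsilon\eta\le|s|e^s$. As long as $\frac12\le\kappa\le2$ and $|\sigma-k|\le1$,

$$\frac{d\kappa^2}{ds}=-2h+O(\varepsilon),\qquad \frac{d\sigma}{ds}=O(\varepsilon).$$

Over $[-1/\ell,-M]$, $\kappa^2$ therefore changes by at most $2(M+1)e^{-M}+O(\ell)$, and $\sigma$ by $O(\ell)$. For large $M$ the assumed bounds persist. Let $x_1$ be the point where $s=-1/\ell$, and fix the phase by $U(x_1)=e^{-\ell}$. Since $M$ is arbitrary, in the limit

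$$U'(x_1)/U(x_1)\to1+i(k+\beta) \tag{4}$$

uniformly in $k$.

Along the whole branch, $\kappa$ is comparable to $\min(1,s_\infty-s)$ and $|\sigma-k|\le C\kappa$. The quantity $s_\infty-s$ decreases in $x$. It reaches $1$ within a distance $C\ell$, and afterwards decays at a rate at least $1/(C\varepsilon)$. Using (3), we obtain for $x\ge x'\ge x_1$

$$0<\kappa\le C,\qquad |q-k|+|\sigma'|\le C\kappa,\qquad \kappa(x)\le C\kappa(x')e^{-(x-x')/\ell}. \tag{5}$$

We turn to the core $x<x_1$. For $R\le e^{-2\ell}$, both $f(R)$ and $Rf'(R)$ are $O(\eta+N^3e^{-1/\ell})$, so they vanish in the limit. The limiting equation is $U''=i\Omega U$. Define

$$m_o(\zeta)=\sqrt\zeta\coth(\sqrt\zeta L),\qquad m_e(\zeta)=\sqrt\zeta\tanh(\sqrt\zeta L).$$

By (4), the limiting solution vanishes at distance $L$ from $x_1$ when

$$G(k,L):=m_o(i\beta k^2)-1-i(k+\beta)=0. \tag{6}$$

This condition can be solved parametrically. For large $\theta$ put $\delta=e^{-2\theta}$, and define real numbers $a,q_*=1+O(\delta)$ by

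$$a(1+i)\coth((1+i)\theta)=1+iq_* .$$

Set $\nu=(1+i)a$, $\Omega_*=2a^2$ and $L_*=\theta/a$. Let $\beta(\theta)$ be the root near $2$ of $\beta(\beta-q_*)^2=\Omega_*$, and put $k_*=q_*-\beta(\theta)$. Then $(k_*,L_*)$ solves (6) for $\beta=\beta(\theta)$.

Define real numbers $\mu_*$ and $d$ by

$$\mu_*+id=\nu^2-(1+iq_*)^2=-\frac{\nu^2}{\sinh^2((1+i)\theta)}=-8ie^{-2(1+i)\theta}\big(1+O(\delta)\big). \tag{7}$$

Thus $\mu_*=q_*^2-1$ and $d=\Omega_*-2q_*$. Linearizing the equation for $\beta$ gives $5(\beta-2)=(\Omega_*-2)+4(q_*-1)+O(\delta^2)$, that is,

$$\beta(\theta)-2=\tfrac15(3\mu_*+d)+O(\delta^2). \tag{8}$$

Let $\theta_j=(j+\frac12)\pi$ and $\theta=\theta_j-\vartheta$ with $0\le\vartheta\le\pi/4$. By (7) and (8),

$$d-2\mu_*=8\delta(\cos2\vartheta+2\sin2\vartheta)+O(\delta^2),\qquad \beta(\theta)-2=\tfrac85\delta(\cos2\vartheta-3\sin2\vartheta)+O(\delta^2).$$

For large $j$, the difference $\beta(\theta)-2$ exceeds $e^{-2\theta_j}$ at $\vartheta=0$ and is negative at $\vartheta=\pi/4$. So whenever

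$$e^{-3\theta_j}\le\beta-2\le e^{-2\theta_j}, \tag{9}$$

there is $\theta\in(\theta_j-\pi/4,\theta_j)$ with $\beta(\theta)=\beta$. For this $\theta$,

$$d-2\mu_*\ge7\delta,\qquad \theta\delta^2=o(\beta-2)\quad\text{as }\beta\downarrow2 . \tag{10}$$

For $\beta$ near $2$, at least $|\log(\beta-2)|/(6\pi)-1\ge|\log(\beta-2)|/20$ indices $j$ satisfy (9), and all of them are large. We fix one such $j$ and its $\theta$. The constants $C$ may depend on this choice.

Both functions $m=m_o,m_e$ satisfy $m'=m/(2\zeta)+\frac L2(1-m^2/\zeta)$. At $L=L_*$ this gives

$$m'(i\Omega_*)=\tfrac14(1-i)+O(\theta\delta). \tag{11}$$

Since $-2\beta k_*=4+O(\delta)$, we find $\partial_kG=-1-2i+O(\theta\delta)$, while $\partial_LG=\mu_*+id$. The Jacobian of $G$ at $(k_*,L_*)$ is therefore $\pm(d-2\mu_*)+O(\theta\delta^2)$, which is nonzero by (10).

We now return to finite $N$. For $k$ near $k_*$, continue the solution of (2) backward from $x_1$, with $f(R)$ replaced by $f(\min(R,e^{-2\ell}))$. For $0\le\varrho\le L_*+1$, the function $U(x_1-\varrho)$ converges in $C^1$, uniformly in $k$, to

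$$\Phi(k,\varrho)=\cosh(\nu_k\varrho)-\big(1+i(k+\beta)\big)\frac{\sinh(\nu_k\varrho)}{\nu_k},\qquad \nu_k^2=i\beta k^2 .$$

At $k=k_*$ this equals $\sinh(\nu(L_*-\varrho))/\sinh(\nu L_*)$. The quantity $|\sinh((1+i)t)|^2=\frac12(\cosh2t-\cos2t)$ is strictly increasing in $|t|$. Hence, for $k$ near $k_*$, $|\Phi|$ has slope $-1$ at $\varrho=0$ and is less than $1$ for $\varrho>0$. It follows that $|U|\le e^{-\ell}$ on this interval for large $N$ and small $\eta$, so the replacement of $f$ has no effect.

Now $\Phi(k,L)=G(k,L)\sinh(\nu_kL)/\nu_k$ has a nondegenerate zero at $(k_*,L_*)$. By Brouwer degree, the continuous map $(k,L)\mapsto U(x_1-L)$ has a zero, which tends to $(k_*,L_*)$ in the limit. We translate this zero of $U$ to $x=0$, so that $x_1=L$, and extend $U$ as an odd function.

This proves (a). Indeed, the plane waves have frequency $\omega_0+\beta k^2$, so for $x>0$ their phase velocity is $(\omega_0+\Omega)/|k|>0$ and their group velocity is $c=-2\beta k>0$. The profile vanishes only at $x=0$, and $|U'(0)|\to|\nu/\sinh(\nu L_*)|=2\sqrt2e^{-\theta}(1+O(\delta))$. Different indices $j$ therefore give different spirals.

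To study stability, put $H=(U+V)e^{i(\omega_0+\Omega)t}$. The linearized equation is $V_t=\mathcal LV$, with

$$\mathcal LV=V''+[(1+i\beta)f-i\Omega]V+2(1+i\beta)f'(|U|^2)\operatorname{Re}(\bar UV)\,U .$$

We regard $\mathcal L$ as a real operator on two components, and then complexify it. It preserves parity. Its kernel contains the odd function $iU$ and the even function $U'$. For $x>0$ write $V=U(p+i\psi)$ and $F=2|U|^2f'(|U|^2)$. The eigenvalue problem becomes

$$\lambda p=p''+2\kappa p'-2q\psi'+Fp,\qquad \lambda\psi=\psi''+2\kappa\psi'+2qp'+\beta Fp. \tag{12}$$

As $x\to\infty$, $F\to-\Gamma$, where $\Gamma=-h'(s_\infty)/\varepsilon\cdot(1/\varepsilon)=(1+o(1))/(2\varepsilon^2)$. Solutions of the asymptotic system proportional to $e^{\gamma x}$ require

$$\Lambda^2+\Gamma\Lambda+c\Gamma\gamma+4k^2\gamma^2=0,\qquad \Lambda=\lambda-\gamma^2 .$$

For $\gamma=i\xi$ the roots are

$$\lambda=-\xi^2-\tfrac12\Gamma\pm\sqrt{\tfrac14\Gamma^2+4k^2\xi^2-ic\Gamma\xi}\,.$$

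For real $P,Q$ and $Y>0$, the inequality $Q^2<4Y^2(Y^2-P)$ implies $\operatorname{Re}\sqrt{P+iQ}<Y$. Thus both roots have negative real part if

$$c^2\Gamma^2\xi^2<(\Gamma+2\xi^2)^2(\Gamma+\xi^2-4k^2)\,\xi^2 .$$

This holds for all $\xi\ne0$ once $\Gamma>c^2+4k^2$, which is the case for large $N$. At $\xi=0$ the roots are $-\Gamma$ and $0$. The branch through $0$ is

$$\lambda=-c\gamma+\Big(1-\frac{c^2+4k^2}{\Gamma}\Big)\gamma^2+O(\gamma^3). \tag{13}$$

This proves the first assertion in (b).

Along (13), $\partial_\alpha\operatorname{Re}\lambda(\alpha+i\xi)<0$ near $\gamma=0$. Elsewhere on $\gamma=i\xi$ the real parts are negative, and they tend to $-\infty$ as $|\xi|\to\infty$. So for each small $\alpha>0$, the curves with $\gamma=\alpha+i\xi$ lie in a half-plane $\operatorname{Re}\lambda\le\mathrm{const}<0$. After a smooth rotation of $V$ by the phase of $U$ at large $|x|$, the operator $\mathcal L$ is sectorial with asymptotically constant coefficients. Its spectrum on $L^2_\alpha$ to the right of these curves consists of isolated eigenvalues of finite multiplicity [17, appendix to Ch. 5].

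Since $L_\alpha^2\subset L_1^2$, it remains to prove the following. In each parity class of $L^2_1$, the only eigenvalue with $\operatorname{Re}\lambda\ge0$ is $0$, and it is simple.

The obstacle is that $F$ is of order $\varepsilon^{-2}$. We remove it by using the translation mode. With $\chi=\psi-\beta p$, Eq. (12) reads

$$\lambda p=p''+2(\kappa-\beta q)p'-2q\chi'+Fp,\qquad \lambda\chi=\chi''+2(1+\beta^2)qp'+2(\kappa+\beta q)\chi' .$$

The pair $(p,\chi)=(\kappa,\sigma)$, which comes from $V=U'$, solves this system at $\lambda=0$. On $x\ge L$ define

$$\mu=\kappa'/\kappa,\qquad \tau=\sigma'/\kappa,\qquad y=p'-\mu p,\qquad z=\chi'-\tau p .$$

Then $p''=\kappa''p/\kappa+\mu y+y'$ and $\chi''=\sigma''p/\kappa+\tau y+z'$. On substitution, the terms proportional to $p/\kappa$ cancel, and we obtain

$$
\begin{aligned}
p'&=\mu p+y, & y'&=-\mu y+\lambda p+b_1y+b_2z,\\
\chi'&=\tau p+z, & z'&=\lambda\chi+(c+b_0)z+b_3y .
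\end{aligned} \tag{14}
$$

Here

$$b_0=-2\kappa-2\beta(q-k),\quad b_1=-2(\kappa-\beta q),\quad b_2=2q,\quad b_3=-\tau-2(1+\beta^2)q .$$

By (5), $\tau,b_1,b_2,b_3$ are bounded by $C$, and $|b_0|\le Ce^{-(x-L)/\ell}$. Only $\mu$ is large. At the edge of the core, (3) and (4) give

$$\mu(L)\to\mu_*,\qquad \tau(L)+\beta\mu(L)=q'(L)/\kappa(L)\to d . \tag{15}$$

We first exclude large eigenvalues. Let $V\in L_1^2$ be an even or odd eigenfunction with $\operatorname{Re}\lambda\ge0$. The coefficient $\mu$ drops out of the identity

$$(y\bar p+z\bar\chi)'=|y|^2+|z|^2+\lambda(|p|^2+|\chi|^2)+O\big((|y|+|z|)(|p|+|\chi|)\big). \tag{16}$$

On $[0,L]$, let $W$ be the image of $V$ under the constant real linear map that gives $W(L)=(p,\chi)(L)$. Then $W''=\lambda W+O(|W|)$, and (15) gives $W'(L)=(y,z)(L)+O(|W(L)|)$. Put

$$I_0=\int_0^L|W|^2+\int_L^\infty e^{-2(x-L)}(|p|^2+|\chi|^2),\qquad I_1=\int_0^L|W'|^2+\int_L^\infty e^{-2(x-L)}(|y|^2+|z|^2).$$

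Integrate $(W'\cdot\bar W)'$ over $[0,L]$, integrate (16) against $e^{-2(x-L)}$ over $[L,\infty)$, and add. The boundary term at $0$ vanishes by parity. Those at $L$ cancel up to $C|W(L)|^2\le C(I_0+\sqrt{I_0I_1})$. Hence

$$|I_1+\lambda I_0|\le C\big(I_0+\sqrt{I_0I_1}\big).$$

Taking real parts gives $I_1\le CI_0$. Therefore $|\lambda|\le\lambda_{\max}$, with $\lambda_{\max}$ independent of $N$ and $\eta$.

For bounded $\lambda$ with $\operatorname{Re}\lambda>-1$, the region $x\ge L$ can be replaced by a boundary condition. Let

$$n=\sqrt{c^2/4+\lambda}-c/2,\qquad u=z+n\chi ,$$

so that $n(n+c)=\lambda$. Since $c\ge3$, we have $\operatorname{Re}n\ge-\frac12$. Use the norm $\|g\|=\sup_{x\ge L}e^{-(x-L)}|g(x)|$. Every solution of (14) of finite norm satisfies

$$
\begin{aligned}
p(x)&=\frac{\kappa(x)}{\kappa(L)}p(L)+\int_L^x\frac{\kappa(x)}{\kappa(t)}\,y\,dt,\\
\chi(x)&=e^{-n(x-L)}\chi(L)+\int_L^xe^{-n(x-t)}(u+\tau p)\,dt,\\
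y(x)&=-\int_x^\infty\frac{\kappa(t)}{\kappa(x)}(\lambda p+b_1y+b_2z)\,dt,\\
u(x)&=-\int_x^\infty e^{(c+n)(x-t)}(n\tau p+b_3y+b_0z)\,dt .
\end{aligned} \tag{17}
$$

Given $(y,u)$, compute $p$, then $\chi$ and $z=u-n\chi$, then a new $y$, and from it a new $u$. Put $B=|p(L)|+|\chi(L)|+\|y\|+\|u\|$. By (5), the first term of $p$ is at most $C|p(L)|e^{-(x-L)/\ell}$, and the second has norm at most $C\ell\|y\|$. So $\|\chi\|+\|z\|\le CB$, and the new $y$ has norm at most $C\ell B$. In the last integral, each term either has norm at most $C\ell B$ or carries the integrable factor $e^{-(t-L)/\ell}$. So the new $u$ also has norm at most $C\ell B$.

The map is thus an affine contraction, analytic in $\lambda$. Its fixed point gives

$$(y,u)(L)=\mathcal R(\lambda)\,(p,\chi)(L),\qquad |\mathcal R(\lambda)|\le C\ell, \tag{18}$$

with $\mathcal R$ analytic.

Fix a parity. Solve the eigenvalue equation on $[0,L]$ with initial datum $v\in\mathbb C^2$, where $v=V'(0)$ in the odd case and $v=V(0)$ in the even case. Write

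$$\mathsf M(\lambda)v=(y,u)(L)-\mathcal R(\lambda)(p,\chi)(L).$$

By (18), every eigenvalue is a zero of $\det\mathsf M$.

If the eigenvalue $0$ is not simple, it is a multiple zero of $\det\mathsf M$. Two independent eigenfunctions would give $\mathsf M(0)=0$. If instead $\mathcal LV_1=V_0$ with $V_0$ an eigenfunction, then $V_0+\lambda V_1$ solves the eigenvalue equation up to the forcing $-\lambda^2V_1$. Inserting this forcing in (17) and in the core equation gives $\mathsf M(\lambda)(v_0+\lambda v_1)=O(\lambda^2)$ with $v_0\ne0$. In both cases $\det\mathsf M=O(\lambda^2)$.

The limit of $\det\mathsf M$ is explicit. On $[0,L]$, the two components that correspond to $V$ and $\bar V$ decouple in the limit and solve $v_\pm''=(\lambda\pm i\Omega_*)v_\pm$. So at $x=L$ the combinations $w_\pm=p\pm i\psi$ satisfy $w_\pm'=g_\pm w_\pm$, where

$$g_\pm=m(\lambda\pm i\Omega_*)-(1\pm iq_*).$$

Here $m=m_o$ or $m_e$ according to parity, and from now on $L=L_*$ and $c=-2\beta k_*$. With $g_r=(g_++g_-)/2$ and $g_i=(g_+-g_-)/(2i)$, Eq. (15) gives

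$$y=(g_r-\mu_*)p-g_i\psi,\qquad u+\beta y=(g_i-d-\beta n)p+(g_r+n)\psi .$$

Up to a nonzero constant, $\det\mathsf M$ therefore converges locally uniformly to $S(\lambda+i\Omega_*)S(\lambda-i\Omega_*)E(\lambda)$. Here $S(\zeta)$ is $\sinh(\sqrt\zeta L_*)/\sqrt\zeta$ in the odd case and $\cosh(\sqrt\zeta L_*)$ in the even case, and

$$E(\lambda)=(g_r-\mu_*)(g_r+n)+g_i(g_i-d-\beta n). \tag{19}$$

The zeros of $S$ are real and negative, so the two factors $S$ do not vanish for $\operatorname{Re}\lambda\ge0$ or for $|\lambda|\le1$.

We claim that for $\beta$ close to $2$, and for both parities, the only zero of $E$ with $\operatorname{Re}\lambda\ge0$ is a simple zero at the origin. To prove it, let $\beta\downarrow2$, so that $\theta\to\infty$.

The functions $w(\coth w-1)$ and $w(\tanh w-1)$ are bounded on $|\arg w|\le\pi/4$. Hence $m(\zeta)=\sqrt\zeta+O(1/\theta)$ uniformly on $\operatorname{Re}\zeta\ge0$. In particular $E=2\lambda+O(|\lambda|^{1/2})$ for large $\lambda$ in the closed right half-plane, uniformly in $\theta$, so there are no large zeros. On bounded parts of that half-plane, and on the disc $|\lambda|\le1$, $E$ converges uniformly to

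$$E_\infty=g_+g_-+\tfrac12n\big[(1+2i)g_++(1-2i)g_-\big],$$

where now

$$g_\pm=\frac{\lambda}{\sqrt{\lambda\pm2i}+1\pm i},\qquad n=\frac{\lambda}{\sqrt{\lambda+4}+2}.$$

This function factors as

$$E_\infty=\frac{g_+g_-\,K(\lambda)}{\sqrt{\lambda+4}+2},\qquad K=5+\sqrt{\lambda+4}+\frac{1-2i}2\sqrt{\lambda+2i}+\frac{1+2i}2\sqrt{\lambda-2i}\,.$$

On the closed right half-plane, $\operatorname{Im}\sqrt\zeta$ increases along vertical lines, and every square root has nonnegative real part. Therefore

$$\operatorname{Re}K\ge5+\operatorname{Im}\sqrt{\lambda+2i}-\operatorname{Im}\sqrt{\lambda-2i}\ge5 .$$

So $E_\infty$ vanishes there only at $\lambda=0$. Since $K(0)=10$, we have $E_\infty=\frac5{16}\lambda^2+O(\lambda^3)$. By Hurwitz's theorem, $E$ has exactly two zeros near the origin, and no others with $\operatorname{Re}\lambda\ge0$.

To locate these two zeros, note that by (11)

$$\big(g_r',g_i',n'\big)(0)=\big(\tfrac14,-\tfrac14,\tfrac14\big)+O(\theta\delta).$$

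In the odd case $g_\pm(0)=0$. Hence $E(0)=0$ and

$$E'(0)=-\mu_*(g_r'+n')-d\,g_i'=\tfrac14(d-2\mu_*)+O(\theta\delta^2). \tag{20}$$

In the even case,

$$g_+(0)=\frac{\nu^2}{1+iq_*}-(1+iq_*)=\frac{\mu_*+id}{1+iq_*}.$$

So at $\lambda=0$ we have $g_r-\mu_*=q_*g_i$ and $g_i-d=-q_*g_r$, which again gives $E(0)=0$. Moreover $g_r=\frac12(d+\mu_*)+O(\delta^2)$ and $g_i=\frac12(d-\mu_*)+O(\delta^2)$. Differentiating (19) and using (8), we find

$$
\begin{aligned}
E'(0)&=g_rg_r'+q_*g_i(g_r'+n')-q_*g_rg_i'+g_i(g_i'-\beta n')\\
&=\tfrac12g_r-\tfrac14g_i+O(\theta\delta^2)=\tfrac58(\beta-2)+O(\theta\delta^2).
\end{aligned} \tag{21}
$$

By (10), both (20) and (21) are positive.

Near the origin write $E=\lambda(\lambda-\lambda_1)\tilde E(\lambda)$, where $\tilde E(0)\to5/16$. As $E$ is real on the real axis, $\lambda_1$ is real, and $\lambda_1=-E'(0)/\tilde E(0)<0$. This proves the claim and fixes $\beta_*$. To leading order, $\lambda_1=-\frac45(d-2\mu_*)$ in the odd case and $\lambda_1=-2(\beta-2)$ in the even case. These are the relaxation rates of the width of the core and of its drift.

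Now fix $\beta\in(2,\beta_*)$ and take $N$ large and $\eta$ small. By Hurwitz's theorem again, $\det\mathsf M$ has exactly one zero in the union of $\{\operatorname{Re}\lambda\ge0,\ |\lambda|\le\lambda_{\max}\}$ and a small disc about $0$. This zero is simple. It lies at $\lambda=0$, because each parity class contains one of the eigenfunctions $iU$ and $U'$. Hence $0$ is a simple eigenvalue in each class, and there is no other eigenvalue with $\operatorname{Re}\lambda\ge0$. Only finitely many indices $j$ are involved, so one choice of $N_0$ and $\eta_0$ serves for all of them. This proves (b).

For (c) we use Theorem 1.1 and Corollary 1.2 of [12]. They give the conclusions in (c) for a reaction–diffusion system with diagonal diffusion and $C^3$ kinetics, under three hypotheses.

1. The solution is time periodic and converges, uniformly in time, to wave trains of nonzero wavenumber as $x\to\pm\infty$.
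2. The linearization about each wave train has a simple zero eigenvalue on periodic functions. Its spectrum on the line lies in the open left half-plane, apart from a curve through $0$ with positive diffusion coefficient. The group velocities point outward.
3. For all small $\alpha>0$, the Floquet spectrum on $L^2_\alpha$ is bounded away from the closed right half-plane, except for the exponent $0$. This has geometric and algebraic multiplicity two, with eigenfunctions $\partial_xH_*$ and $\partial_tH_*$.

The first hypothesis is (a). The second follows from (13) and the discussion before it, since passing to the frame of a wave train only adds an imaginary multiple of $\xi$ to $\lambda$. For the third, the rotating frame returns to itself after one period $t_0=2\pi/(\omega_0+\Omega)$. The linearized period map is thus $e^{t_0\mathcal L}$, and (b) gives the required spectrum by the spectral mapping theorem for analytic semigroups. The theorem is proved. ∎

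The same spirals also live in a medium that does not oscillate. They satisfy $|H_*|^2\le r^2<R_c$. Add to (1) a term $i\,b(|H|^2)(\operatorname{Im}H)H$, where $b$ is smooth, vanishes near $[0,r^2]$, and has $b(R_c)\sqrt{R_c}$ slightly larger than $\omega_0$. The radial kinetics is unchanged, while the phase on the circle $|H|^2=R_c$ obeys $\dot\phi=\omega_0+b(R_c)\sqrt{R_c}\sin\phi$. The medium is now excitable, and its only attractor is one rest state. Neither $H_*$ nor $\mathcal L$ has changed, so (a)–(c) still hold. By contrast, the 1D spirals computed in the Morris–Lecar model are unstable [18].

Nonvariational effects, on the other hand, cannot be removed from this construction. For $\beta=0$, an odd profile $U$ has flux $J=\operatorname{Im}(\bar UU')$ with $J(0)=0$ and $J'=\Omega|U|^2$. If $U$ is bounded and approaches a plane wave, this forces $\Omega=0$ and $J\equiv0$, so $k=0$. The real-coefficient sources suggested in [3] therefore do not occur among solutions of this form.

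In conclusion, 1D spirals can be nonlinearly stable with no Turing phase, no second attractor of the kinetics, and no difference between the diffusion coefficients. The proof uses a steep nonlinearity, and we have not computed $\beta_*$, $N_0$ or $\eta_0$. It does not cover the cubic equation or the CIMA kinetics itself, where a Turing core may well be what stabilizes the observed pattern.
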